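\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}

\title{A Short Proof that Tiling 3D Space\\ by a Single Polycube is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Demaine and Langerman: in every fixed dimension $d\geq3$, it is co-RE-complete to decide whether one connected polycube tiles space, whether or not rotations and reflections are allowed. We replace the Greenfeld--Tao Sudoku by a puzzle on three families of lines, reduce OpenAI's cyclic encoding to a few explicit tiles, and merge these tiles into one connected shape using a single partition of the cube. The only results we assume are Berger's theorem on Wang tiles and, for membership in co-RE, Tarski's decision procedure.
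\end{abstract}

\section{Introduction}

Can an algorithm tell whether translates of a given finite set (a \defn{prototile}) partition $\Z^d$? For $d=2$ the answer is yes \cite{Bha,GT21}. For $d\geq3$, Demaine and Langerman \cite{DL} recently showed that the answer is no. Their paper outlines the argument, and leaves the details to a Lean formalization and a long machine-written companion. In this paper, we give a complete proof that can be checked by hand.

Undecidability was first known for many prototiles at once, by Berger's theorem \cite{Ber} and Golomb's translation of it to polyominoes \cite{Gol}. In 3D, the number of prototiles later fell to six \cite{YZ} and then to two \cite{Kim}. For one prototile, Greenfeld and Tao disproved the periodic tiling conjecture in high dimension \cite{GT24}, and proved undecidability for tiling periodic subsets of $\Z^d$ when $d$ is part of the input \cite{GT25}. OpenAI \cite{OAI} brought the first of these results down to 3D, and \cite{DL} combines that construction with the method of the second. OpenAI's encoding has since been adapted to two problems in the plane \cite{YS,DL2}.

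A subset of $\Z^d$ is \defn{connected} if it is connected under steps $\pm e_1,\dots,\pm e_d$. Its \defn{polycube} is the union of the cubes $x+[0,1]^d$ over its points $x$. Copies of a polycube \defn{tile} $\R^d$ if they cover almost every point exactly once.

\begin{theorem}[Demaine and Langerman \cite{DL}]\label{thm:main}
Fix $d\geq3$, and let the input be a finite connected set $P\subset\Z^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Deciding whether translates of $P$ tile $\Z^d$ is co-RE-complete.
\item For any set of Euclidean motions that includes every translation, deciding whether the polycube of $P$ tiles $\R^d$ using these motions is co-RE-hard.
\item The problem in \textup{(b)} is co-RE-complete when the motions are translations, alone or together with rotations, reflections, or both.
\end{enumerate}
In particular, all of these problems are undecidable.
\end{theorem}

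Here \defn{co-RE} consists of the problems whose negative instances are recursively enumerable, and hardness refers to computable many-one reductions. Table~\ref{tab:compare} shows where our proof differs from the original.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{lXX}
\toprule
Task & Proof in \cite{DL} & This paper\\
\midrule
Simulate Wang tiles & Decorated two-prime Sudoku \cite{GT25} & Three families of lines\\
Enforce the rules & Adapted from \cite{OAI}: dependence tests, families of cycle tests, activation tests, seed channels & One kind of clause tile, and five more explicit tiles\\
Merge, lift, connect & Three reductions \cite{OAI,MSS,Kim} & One partition of the cube; lifting moves a single point\\
Force alignment & Three times & Once\\
\bottomrule
\end{tabularx}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
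\end{table}

\section{Proof Overview}

We reduce from Wang tiling. A \defn{Wang tile} is a square with colored sides. A finite set $\calT$ of them \defn{tiles the plane} if some map $\Z^2\to\calT$ makes the colors agree on all shared sides. Berger \cite{Ber} proved that this property is co-RE-hard. We may assume that $\calT\neq\emptyset$.

In an abelian group $G$, write $A\oplus F$ for a sum $A+F$ in which each element arises only once. Call $A$ a \defn{co-tile} of $F$ if $A\oplus F=G$.

Our intermediate problem lives on the triangular lattice
\[
\Lambda=\{x\in\Z^3: x_1+x_2+x_3=0\}\cong\Z^2 .
\]
A \defn{line puzzle} consists of a finite nonempty alphabet $\Sigma$, a set of \defn{marked} symbols, and a set of \defn{legal} triples in $\Sigma^3$. A \defn{solution} writes a symbol $s_i(n)$ on each line $x_i=n$ so that $(s_1(x_1),s_2(x_2),s_3(x_3))$ is legal for every $x\in\Lambda$. The marks serve to rule out degenerate solutions. A solution is
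\begin{itemize}
\item \defn{standard} if $s_1(n)$ is marked exactly when $n\equiv0,1\pmod{35}$;
\item \defn{balanced} if the number of marked terms in $s_1(0),\dots,s_1(34)$ is $2$ modulo $6$.
\end{itemize}

The reduction has four steps, proved in Sections~\ref{sec:puzzle}--\ref{sec:rigid}.

\begin{proposition}\label{prop:puzzle}
From $\calT$ we can compute a line puzzle that has a standard solution if $\calT$ tiles the plane, and has no balanced solution otherwise.
\end{proposition}

Using the exponents of two primes as coordinates is an idea of Aanderaa and Lewis \cite{AL}, which Greenfeld and Tao \cite{GT25} realized through last nonzero digits and rescaling. We follow them, but record two digits instead of one. Three directions then suffice, and the structure theory of Sudoku solutions shrinks to Lemma~\ref{lem:digits}.

\begin{proposition}\label{prop:system}
From a line puzzle we can compute finite nonempty sets $F_1,\dots,F_k\subset\Z^d$ that have a common co-tile if the puzzle has a standard solution, and have none if it has no balanced solution.
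\end{proposition}

This step streamlines \cite[Sections 3--5]{OAI}. From there we take the representation of a symbol by dependence on an input digit, the cycle test, the sheared factors $\Z/R^2$, the nonuniform list of shifts, and the division into blocks of two prime sizes. What changes is that one tile replaces each family of cycle tests, the activation tile takes a form that is checked by inspection, and one counting tile replaces the seed channels.

\begin{proposition}\label{prop:merge}
From finite nonempty sets $F_1,\dots,F_k\subset\Z^d$ we can compute an integer $L\geq1$ and a finite nonempty connected $P\subset\Z^d$ such that $LA$ is a co-tile of $P$ if and only if $A$ is a common co-tile of $F_1,\dots,F_k$.
\end{proposition}

Here we perform the stacking of \cite{GT24,OAI,YS} and the connecting of \cite{Kim} together. Like Kim, we cut a cube into interlocking parts, though ours have a one-line definition.

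\begin{proposition}\label{prop:rigid}
From such $P$ and $L$ we can compute a finite connected $P^*\subset\Z^d$ with two properties. If $P$ has a co-tile contained in $L\Z^d$, then $P^*$ has a co-tile. If congruent copies of the polycube of $P^*$ tile $\R^d$, then $P$ has a co-tile contained in $L\Z^d$.
\end{proposition}

This is the familiar method of keys and sockets \cite{Gol,DL}. Our keys also record position modulo $L$, so no earlier step needs to force alignment.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the four propositions in turn. If $\calT$ tiles the plane, then $P^*$ tiles $\Z^d$, so its polycube tiles $\R^d$ by translations. Conversely, if the polycube tiles $\R^d$ using any motions at all, then the $F_i$ have a common co-tile, the puzzle has a balanced solution, and $\calT$ tiles the plane. Thus $\calT\mapsto P^*$ proves all the hardness claims at once. Section~\ref{sec:core} proves membership in co-RE.
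\end{proof}

\section{From Wang Tiles to a Line Puzzle}\label{sec:puzzle}

Let $\nu_p(n)$ be the exponent of the prime $p$ in $n$, with $\nu_p(0)=\infty$. We intend the line $x_i=n$ to carry the Wang tile at position $(\nu_5(n),\nu_7(n))$. It also carries a few digits of $n$, from which a point $x$ can recognize that $\nu_p(x_3)-\nu_p(x_1)$ is $0$ or $1$.

\subsection{The Puzzle}

A symbol is a tuple
\[
(\delta,c^{(5)},c^{(7)},\tau)\in\Z/35\times(\Z/25)^\times\times(\Z/49)^\times\times\calT,
\]
and it is marked if $\delta\in\{0,1\}$. Consider a triple of symbols, indexed by $1,2,3$. For $p\in\{5,7\}$, abbreviate $c_i=c_i^{(p)}$. The triple has \defn{$p$-gap} $e\in\{0,1\}$ if
\[
c_1+c_2+p^ec_3\equiv0\pmod{p^2},\qquad p\nmid c_1+c_3,\qquad p\nmid c_2+c_3 .
\]
The triple is legal if it obeys the following rules, the first two for both values of $p$.
\begin{enumerate}[label=(L\arabic*)]
\item $\delta_1+\delta_2+\delta_3=0$, and $c_i\equiv\delta_i\pmod p$ whenever $p\nmid\delta_i$.
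\item $c_i+c_j+p^ec_k\equiv0\pmod{p^2}$ for some ordering $(i,j,k)$ of $1,2,3$ and some $e\in\{0,1,2\}$.
\item If the $5$-gap and $7$-gap are $(0,0)$, then $\tau_3=\tau_1$. If they are $(1,0)$, then $\tau_3$ fits to the right of $\tau_1$. If they are $(0,1)$, then $\tau_3$ fits above $\tau_1$.
\end{enumerate}

\subsection{From a Tiling to a Solution}

Let $T\colon\Z^2\to\calT$ be a Wang tiling. For $n\neq0$, put
\[
s_i(n)=\bigl(n,\ n/5^{\nu_5(n)},\ n/7^{\nu_7(n)},\ T(\nu_5(n),\nu_7(n))\bigr).
\]
Put $s_1(0)=s_2(0)=(0,1,1,T(0,0))$ and $s_3(0)=(0,-2,-2,T(0,0))$. Then (L1) holds everywhere, and all the rules hold at $x=0$, where both gaps are $0$.

For $x\neq0$, order the indices so that $\nu_p(x_i)=\nu_p(x_j)\leq\nu_p(x_k)$. Dividing $x_i+x_j+x_k=0$ by $p^{\nu_p(x_i)}$ gives (L2) with $e=\min\{2,\nu_p(x_k)-\nu_p(x_i)\}$. If $e>0$, then $p\mid c_i+c_j$. So when the triple has a $p$-gap we may take $k=3$, and comparing the two congruences shows that the gap equals $\nu_p(x_3)-\nu_p(x_1)$. This gives (L3). The solution is standard.

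\subsection{From a Solution to a Tiling}

The main point is that (L2) carries correctness from each power of $p$ to the next.

\begin{lemma}\label{lem:digits}
Let $p\geq5$ be a prime not dividing $\lambda$. Suppose that $c_1,c_2,c_3\colon\Z\to(\Z/p^2)^\times$ satisfy \textup{(L2)} at every point of $\Lambda$, and that $c_i(n)\equiv\lambda n\pmod p$ whenever $p\nmid n$. Then for each $K\geq1$ there are $o\in p\Lambda$ and $\lambda_0,\dots,\lambda_{K-1}\equiv\lambda\pmod p$ such that
\begin{equation}\label{eq:digits}
c_i(o_i+p^an)=\lambda_an\quad\text{in }\Z/p^2\qquad(i=1,2,3;\ \ 0\leq a<K;\ \ p\nmid n).
\end{equation}
\end{lemma}

\begin{proof}
Call an integer a unit if $p$ does not divide it. If all coordinates of $x\in\Lambda$ are units, then $c_i(x_i)+c_j(x_j)\equiv-\lambda x_k\not\equiv0\pmod p$ for every ordering. So (L2) holds with $e=0$, and the three values sum to zero. Comparing two such points with the same third coordinate gives
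\begin{equation}\label{eq:diff}
c_1(n+h)-c_1(n)=c_2(m+h)-c_2(m)
\end{equation}
whenever $n$, $n+h$, $m$, $m+h$ and $n+m+h$ are units. For fixed $h$, any two choices of $n$ with $n$ and $n+h$ units admit a common $m$, since at most four residues are excluded. Thus the left side depends only on $h$. It is additive in $h$, because we can choose $n$ with $n$, $n+h$ and $n+h+h'$ all units. Hence $c_1$ is affine on the units. By symmetry so are $c_2$ and $c_3$, and by \eqref{eq:diff} the slopes agree.

We now have $c_i(n)=\lambda_0n+\beta_i$ on units, with $\beta_1+\beta_2+\beta_3=0$. Taking $n=1,2$ shows that $\lambda_0\equiv\lambda$ and $\beta_i\equiv0\pmod p$. Choose $o\in p\Lambda$ with $\lambda_0o_i=-\beta_i$ in $\Z/p^2$. Then $c_i(o_i+n)=\lambda_0n$ for all units $n$, which is the case $K=1$.

Next put $c_i'(n)=c_i(o_i+pn)$. We claim that $c_i'(n)\equiv\lambda n\pmod p$ for units $n$; by symmetry, take $i=3$. Choose $m\in\{1,2\}$ with $c_3'(n)\not\equiv\pm\lambda m\pmod p$. At the point $o+(m,-m-pn,pn)$, the three values are
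\[
\lambda_0m,\qquad-\lambda_0(m+pn),\qquad c_3'(n).
\]
The first two have sum $-\lambda_0pn$, a nonzero multiple of $p$ in $\Z/p^2$. Neither of the other pairs has a sum divisible by $p$, and nor do all three values. So (L2) can hold only with $k=3$ and $e=1$, which proves the claim.

Thus the $c_i'$ satisfy the hypotheses of the lemma. For $K>1$, induction gives them a point $o'\in p\Lambda$ and slopes $\lambda_1,\dots,\lambda_{K-1}$. The point $o+po'$ then satisfies \eqref{eq:digits}: for $a\geq1$ by the definition of $c_i'$, and for $a=0$ because $po'\in p^2\Lambda$.
\end{proof}

Now take a balanced solution. Applying (L1) at two points that share a coordinate gives $\delta_i(n+1)-\delta_i(n)=\delta_j(m+1)-\delta_j(m)$ for all $n,m$ and $i\neq j$. So $\delta_i(n)=\lambda n+\beta_i$, with $\beta_1+\beta_2+\beta_3=0$. If $\gcd(\lambda,35)>1$, then $\delta_1$ takes at most one of the values $0,1$, and the number of marked terms in a period is $0$, $5$, $7$ or $35$. None of these is $2$ modulo $6$, so $\lambda$ is invertible. After translating the solution by a point of $\Lambda$, we have $\delta_i(n)=\lambda n$.

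By (L1), Lemma~\ref{lem:digits} now applies to both primes. Fix $K\geq 2$. Since \eqref{eq:digits} is unaffected by changing $o$ modulo $p^{K+1}\Lambda$, the Chinese remainder theorem gives one $o$ that serves for both. Translate again so that $o=0$. For $n=5^a7^b$ with $0\leq a,b<K-1$, consider the points $ny$, where
\[
y=(-3,2,1),\qquad y=(-3,-2,5),\qquad y=(-3,-4,7).
\]
Their gaps are $(0,0)$, $(1,0)$ and $(0,1)$, respectively. To check this for $p=5$, write $n'=7^b$ and use \eqref{eq:digits}. If $y_3\neq p$, the three values are the units $\lambda_an'y_i$, which sum to zero. If $y_3=p$, they are $\lambda_an'y_1$, $\lambda_an'y_2$ and $\lambda_{a+1}n'$, and neither $y_1$ nor $y_2$ is $-1$ modulo $p$. The check for $p=7$ is the same.

By (L3), $\tau_3(n)=\tau_1(-3n)$, and this tile accepts $\tau_3(5n)$ on its right and $\tau_3(7n)$ above it. So $(a,b)\mapsto\tau_3(5^a7^b)$ correctly tiles a square of side $K-1$. As $K$ is arbitrary, $\calT$ tiles the plane by compactness. This proves Proposition~\ref{prop:puzzle}.

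\section{From a Line Puzzle to Prototiles with a Common Co-tile}\label{sec:system}

We first work in a group $\Z^2\times\Z/m$. The co-tile will be the graph of a function, and each line of $\Lambda$ will show its symbol through the way this function varies in the finite coordinate.

\subsection{The Group}

Choose distinct primes $p_i$, $q_i$, $r_{i,a}$ for $i=1,2,3$ and $a\in\Sigma$, all larger than $7$, with $r_{i,a}>p_iq_i$. Put $R_i=\prod_ar_{i,a}$, $V_i=\Z/p_iq_i$ and $V_0=\Z/6$. Let
\[
G=\Lambda\times(\Z/35\times V_0)\times\prod_{i=1}^3(\Z/R_i^2\times V_i),
\]
with coordinates $x$, $(z_0,y_0)$ and $(z_i,y_i)$. We regard each factor as a subgroup. The finite factors have pairwise coprime orders, so $G\cong\Z^2\times\Z/m$ for some $m$.

For $i=1,2,3$, let $\eps_i$ be the element $1$ of $\Z/R_i^2$, and let $k_i=z_i\bmod R_i$. Fix a basis $v_i,w_i$ of $\Lambda$ whose $i$th coordinates are $0$ and $1$, and write $x=x_iw_i+t_iv_i$. Thus $t_i$ measures position along a line $x_i=n$.

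Put $W_0=\Z/35$ and $W_i=R_i\Z/R_i^2$. Let $N=\bigoplus_{i=0}^3(W_i\oplus V_i)$, and let $N_i$ be the same sum with the $i$th term omitted. The cosets of $N$ are indexed by $(x,k_1,k_2,k_3)$. A co-tile $A$ of $N$ has exactly one point in each coset. For $0\leq i\leq3$, let $f_i(g)$ be the $y_i$-coordinate of the point of $A$ in $g+N$, and put $\rho_i(g)=y_i(g)-f_i(g)$.

\subsection{Clause Tiles}

Let $I\subseteq\{0,1,2,3\}$ be nonempty and cyclically ordered, with $i^+$ following $i$. Let $h_i\in G$, for $i\in I$, have subset sums that are distinct modulo $N$. The \defn{clause tile} of $(h_i)_{i\in I}$ is
\[
\Bigl\{\eta+\sum_{i\in I:\ y_i(\eta)=0}h_{i^+}\ :\ \eta\in N\Bigr\}.
\]
The next lemma condenses \cite[Lemmas 3.1 and 3.2]{OAI}.

\begin{lemma}\label{lem:clause}
Suppose that $A\oplus N=G$, and that $\rho_j$ has period $h_i$ for all distinct $i,j\in I$. Then $A$ is a co-tile of the clause tile if and only if, for every $g\in G$, some $i\in I$ has $\rho_i(g-h_i)=\rho_i(g)$.
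\end{lemma}

\begin{proof}
Fix $g$. For each $b\in\{0,1\}^I$ there is a unique expression $g=\alpha+\eta+\sum_ib_ih_i$ with $\alpha\in A$ and $\eta\in N$. By the assumed periods, $y_i(\eta)=\rho_i(g-b_ih_i)$. Hence the number of times $g$ is covered is the number of $b$ satisfying
\[
b_{i^+}=\chi_i(b_i)\quad(i\in I),\qquad\text{where }\chi_i(t)=\begin{cases}1&\text{if }\rho_i(g-th_i)=0,\\0&\text{otherwise.}\end{cases}
\]
If $\rho_i(g-h_i)=\rho_i(g)$ for some $i$, then $\chi_i$ is constant, and following the cycle from $i^+$ gives exactly one solution. If there is no such $i$, the same is true throughout $g+N$, so we may assume $g\in A$. Then $\chi_i(t)=1-t$ for all $i$, and there are either no solutions or two.
\end{proof}

\subsection{The Prototiles}

We list six kinds of prototile. For the first four, we also state exactly what each says about a co-tile $A$ of the preceding ones, using Lemma~\ref{lem:clause} for (T2)--(T4).

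\begin{enumerate}[label=(T\arabic*)]
\item The subgroup $N$. It says that $A$ has one point in each coset, so the $f_i$ are defined.

\item Clause tiles with $I=\{i\}$. For $i=0$, take each $h_0\in\{\eps_1,\eps_2,\eps_3\}$. For $i\geq1$, take $h_i=v_i$ and each $h_i=\eps_j$ with $j\neq i$. They say that
\[
f_0=f_0(x),\qquad f_i=f_i(x_i,k_i)\quad(i=1,2,3).
\]
\end{enumerate}

Call a symbol $a$ \defn{active} on the line $x_i=n$ if the function $f_i(n,\cdot)$ on $\Z/R_i$ does not have period $R_i/r_{i,a}$. Put $\eps_{i,a}=(R_i/r_{i,a})\eps_i$.

\begin{enumerate}[label=(T\arabic*),start=3]
\item For each illegal triple $(a_1,a_2,a_3)$, the clause tile with $I=\{1,2,3\}$ and $h_i=\eps_{i,a_i}$. Since $k_1,k_2,k_3$ vary independently, it says that $a_1,a_2,a_3$ are never all active on the respective lines through one point of $\Lambda$.

\item For each symbol $a$, the clause tile with $I=\{0,1\}$, $h_0=v_1+\mu_a$ and $h_1=\eps_{1,a}$. Here $\mu_a\in V_0$ is $3$ if $a$ is marked and $2$ otherwise. It says that $f_0(x)=f_0(x-v_1)+\mu_a$ along every line $x_1=n$ on which $a$ is active.

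\item For $i=1,2,3$, the \defn{activation tile} $N_i\oplus E_i\oplus Q_i$. With $u_i=v_i+\eps_i$, and with the primes $p_i,q_i$ in $Q_i$ read as elements of $V_i$, its factors are
\[
E_i=\{jp_iq_iu_i:0\leq j<R_i\},\qquad Q_i=\bigl(V_i\setminus\{0,\,q_i-p_i\}\bigr)\cup\{u_i+q_i,\ -u_i-p_i\}.
\]

\item The \defn{counting tile} $N_0\oplus E_0\oplus Q_0$, where
\[
E_0=\{-jw_1:0\leq j<35\},\qquad Q_0=(V_0\setminus\{0\})\cup\{v_1\}.
\]
\end{enumerate}
The sums in (T5) and (T6) are direct, as the coordinates $x$ and $y_i$ determine the summands from $E_i$ and $Q_i$.

\subsection{From a Co-tile to a Solution}

Let $A$ be a common co-tile. Suppose that no symbol is active on some line $x_i=n$. The numbers $R_i/r_{i,a}$ generate $\Z/R_i$, so $f_i(n,\cdot)$ is a constant $c$. But every point of the $i$th activation tile has $x_i=0$ and $y_i\neq0$. So no point with $x_i=n$ and $y_i=c$ is covered, a contradiction. We may therefore choose an active symbol $s_i(n)$ on every line. By (T3), these symbols form a solution.

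To see that it is balanced, fix $c\in V_0$ and count how the counting tile covers the $35|N_0|$ points of $N$ with $y_0=c$. Each point of the tile is moved into $N$ by exactly one element of $A$. Dividing the count by $|N_0|$ gives
\[
35=\#\{j:f_0(jw_1)\neq c\}+\#\{j:f_0(jw_1-v_1)=c\},
\]
where $0\leq j<35$. So the lists $(f_0(jw_1))_j$ and $(f_0(jw_1-v_1))_j$ agree up to order. Subtracting their sums and using (T4) gives $\sum_j\mu_{s_1(j)}=0$. If $M$ of these $35$ symbols are marked, then $3M+2(35-M)\equiv0\pmod6$, that is, $M\equiv2\pmod6$.

\subsection{From a Solution to a Co-tile}

Let $p,q$ be distinct primes, and suppose that a permutation $\sigma$ of $\Z/r$ has only cycles of lengths $p$ and $q$. Such a $\sigma$ exists whenever $r>pq$. Define $\varphi\colon\Z/r\to\Z/pq$ by writing $0,q,2q,\dots$ around each $p$-cycle and $0,p,2p,\dots$ around each $q$-cycle. Then $\sigma^{pq}$ is the identity, and for all $t\in\Z$,
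\begin{equation}\label{eq:slope}
\varphi(\sigma^tk)=\varphi(k)+\begin{cases}tq&\text{if $k$ lies on a $p$-cycle},\\ tp&\text{if $k$ lies on a $q$-cycle}.\end{cases}
\end{equation}
Let $(\sigma_0,\varphi_0)$ be such a pair for $(p,q,r)=(2,3,35)$, with the $2$-cycle $\{0,1\}$ and eleven $3$-cycles. Let $(\sigma_{i,a},\varphi_{i,a})$ be such a pair for $(p_i,q_i,r_{i,a})$. We extend it to $\Z/R_i=\prod_b\Z/r_{i,b}$ by letting $\sigma_{i,a}$ move, and $\varphi_{i,a}$ read, only the factor $\Z/r_{i,a}$.

Given a standard solution, define functions on $G$ by
\[
\kappa_0=\sigma_0^{\,t_1}(x_1\bmod35),\qquad
\kappa_i=\sigma_{i,s_i(x_i)}^{\,t_i}\Bigl(\Bigl\lfloor\frac{z_i-t_i}{R_i}\Bigr\rfloor\bmod R_i\Bigr)\quad(i=1,2,3).
\]
Let $A$ be the set of points satisfying the four conditions
\begin{align*}
(C_0)\qquad&z_0=\kappa_0\quad\text{and}\quad y_0=\varphi_0(z_0),\\
(C_i)\qquad&k_i=\kappa_i\quad\text{and}\quad y_i=\varphi_{i,s_i(x_i)}(k_i)\qquad(i=1,2,3).
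\end{align*}

\emph{Tile (T1).} Each condition $(C_i)$ involves only $x$, $z_i$ and $y_i$, and it holds at exactly one point of each coset of $W_i\oplus V_i$. For $i\geq1$, this is because the floor takes every value in $\Z/R_i$ once as $z_i$ runs over a coset of $W_i$. Hence $A\oplus N=G$. Moreover, $A\oplus N_i$ is the set defined by $(C_i)$ alone.

\emph{Tiles (T2)--(T4).} We have $f_0(x)=\varphi_0(\kappa_0)$ and $f_i(n,\cdot)=\varphi_{i,s_i(n)}$. This gives (T2). The only active symbol on the line $x_i=n$ is $s_i(n)$, which gives (T3). By \eqref{eq:slope}, each step $v_1$ increases $f_0$ by $3$ if $x_1\equiv0,1\pmod{35}$, and by $2$ otherwise. Since the solution is standard, this gives (T4).

\emph{Tile (T5).} Subtracting the elements of $E_i$ from a point leaves $x_i$, $y_i$ and $\kappa_i$ unchanged, while $k_i$ takes every value once. Therefore
\[
A\oplus N_i\oplus E_i=\Gamma,\qquad\text{where }\Gamma=\{g\in G: y_i=\varphi_{i,s_i(x_i)}(\kappa_i)\}.
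\]
Clearly $\Gamma\oplus V_i=G$, and we must replace $V_i$ by $Q_i$. Both lie in the subgroup $\Z u_i+V_i$, so we can work in one of its cosets. Adding $u_i$ applies $\sigma_{i,s_i(x_i)}$ to $\kappa_i$. By \eqref{eq:slope}, the part of $\Gamma$ in our coset thus has period $u_i+q_i$ or period $u_i+p_i$. Modulo either period,
\[
\{u_i+q_i,\ -u_i-p_i\}\equiv\{0,\ q_i-p_i\}.
\]
Hence $\Gamma\oplus Q_i=G$.

\emph{Tile (T6).} Subtracting the elements of $E_0$ from a point leaves $z_0$ and $y_0$ unchanged, while $\kappa_0$ takes every value once. So $A\oplus N_0\oplus E_0=\{g:y_0=\varphi_0(z_0)\}$. This set is a co-tile of $V_0$ and has period $v_1$, so it is a co-tile of $Q_0$.

\subsection{Lifting to $\Z^d$}

Identify $G$ with $\Z^3/\Z me_3$, and lift each prototile by choosing one preimage of each point. As in \cite[Lemma 3]{YS}, add a second lift of $N$, obtained from the first by moving one point $\eta$ to $\eta+me_3$. For a common co-tile $A\subseteq\Z^3$, the sets $A+\eta$ and $A+\eta+me_3$ have the same complement, so $A$ has period $me_3$. The common co-tiles in $\Z^3$ are therefore exactly the preimages of those in $G$.

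Finally, regard $\Z^3$ as a coordinate subgroup of $\Z^d$. A common co-tile $A$ in $\Z^3$ gives the common co-tile $A\times\Z^{d-3}$, and one in $\Z^d$ restricts to one in $\Z^3$. This proves Proposition~\ref{prop:system}.

\section{Merging into One Connected Prototile}\label{sec:merge}

For $0\leq j<L$, let $U_j$ be the set of points of $\{0,\dots,L-1\}^d$ whose second smallest coordinate, counting repetitions, equals $j$. These sets partition the cube. In 3D, they are the level sets of the median.

\begin{lemma}\label{lem:median}
Each $U_j$ is nonempty and connected. If $j'\leq j$, then $U_j$ is adjacent to $Le_a+U_{j'}$ for every axis $a$.
\end{lemma}

\begin{proof}
A point lies in $U_j$ when at most one coordinate is less than $j$ and at least two are at most $j$. Moving a coordinate one step toward $j$ preserves both conditions, so every point of $U_j$ is joined to $(j,\dots,j)\in U_j$. For the second claim, take a point with $a$th coordinate $L-1$, one other coordinate $j'$, and the remaining $d-2\geq1$ coordinates $j$. It lies in $U_j$, and changing its $a$th coordinate to $0$ gives a point of $U_{j'}$.
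\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
Choose a box $B\subset\Z^d$ so large that $f+B$ contains $0$ and $e_1$ for every $f\in\bigcup_iF_i$. Put $L=k|B|$. Number the pairs $(z,i)\in B\times\{1,\dots,k\}$ by $j(z,i)\in\{0,\dots,L-1\}$ in decreasing lexicographic order, so that $j(z+e_a,i)<j(z,i)$. Define
\[
X_i=\bigcup_{z\in B}\bigl(Lz+U_{j(z,i)}\bigr),\qquad P=\bigcup_{i=1}^k(LF_i+X_i).
\]
The nonempty sets $X_1,\dots,X_k$ together contain each residue class modulo $L\Z^d$ exactly once. In the class of $x\in X_i$, the set $P$ consists of $x+LF_i$. So $LA+P$ covers that class exactly once if and only if $A\oplus F_i=\Z^d$. This proves the claim about co-tiles.

Each $X_i$ is connected by Lemma~\ref{lem:median}. Consider two of the sets $Lf+X_i$ that make up $P$. By the choice of $B$, they contain parts $U_j$ and $U_{j'}$, say with $j'\leq j$. The second also contains $Le_1+U_{j''}$ for some $j''<j'$, and this is adjacent to $U_j$. Hence $P$ is connected.
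\end{proof}

\section{Forcing Alignment}\label{sec:rigid}

We replace each point $z$ by a jigsaw piece $J_z$ whose shape determines $z$ modulo $L$ and admits only the intended neighbors. We call lattice points \defn{cells}, and identify them with their unit cubes.

\subsection{The Pieces}

Assign distinct positive integers $\ell(z,v)$ to the pairs consisting of a class $z\bmod L\Z^d$ and a direction $v\in\{\pm e_1,\dots,\pm e_d\}$. Choose $h$ larger than all of them, so that $h>6$, and put $S=6h+1$. The \defn{block} of $z$ consists of the cells in $Sz+[-3h,3h]^d$.

The \defn{key} $K(z,e_a)$ is the following path of cells. It starts at its \defn{mouth} $Sz+(h,\dots,h)+(2h+1)e_a$. It takes one step $e_a$, then one step $e_b$ for each $b\neq a$ in increasing order, and then $\ell(z,e_a)$ steps $e_a$, ending at its \defn{tip}. Define $K(z,-e_a)$ in the same way, using $\ell(z,-e_a)$ and negating all displacements from $Sz$. The key $K(z,v)$ lies in the block of $z+v$, where we call it a \defn{socket}.

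Let $J_z$ be the block of $z$, minus its $2d$ sockets, plus the $2d$ keys $K(z,v)$. The $J_z$ partition $\Z^d$, and $J_{z+t}=J_z+St$ for $t\in L\Z^d$. We need three facts.
\begin{enumerate}[label=(\roman*)]
\item Except at the mouth, each neighbor of a cell in a socket of $J_z$ either belongs to $J_z$ or is a consecutive cell of that socket.
\item At some vertex of the tip of each socket of $J_z$, the other $2^d-1$ cells belong to $J_z$.
\item $J_z$ is connected. Within $J_z$, the tip of a key has one neighbor, other key cells have two, and all remaining cells have at least three.
\end{enumerate}
To verify these, measure coordinates from the center of a block. The socket entering in direction $e_a$ lies in the box with $a$th coordinate in $[-3h,-2h]$ and all others in $\{h,h+1\}$. The socket entering in direction $-e_a$ lies in the negative of this box. These $2d$ boxes are at distance at least $h-1$ from one another and from the cells where the block's own keys attach. Each socket is a monotone path, and only its mouth lies on the boundary of the block. This gives (i), (ii), and the neighbor counts for key cells.

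Removing the boxes leaves the block connected, and every cell in a box is adjacent to what remains. So $J_z$ is connected. Finally, each cell of a block has at least $d$ neighbors in the block. A cell next to a socket has at least $2d-1$, of which at most two lie on that monotone path. This completes (iii).

\subsection{Proof of Proposition~\ref{prop:rigid}}

Put $P^*=\bigcup_{y\in P}J_y$. It is connected, because $J_y$ is adjacent to $J_{y+v}$ by (i). If $T\subseteq L\Z^d$ is a co-tile of $P$, then $ST$ is a co-tile of $P^*$.

Conversely, suppose that copies $g(P^*)$ tile $\R^d$, for various motions $g$. Their interiors are disjoint, so by volume any bounded set meets only finitely many of them, and they cover every point. Move the tiling so that one $g$ is the identity. Cut the copies into pieces $g(J_y)$, and call a piece \defn{aligned} if $g$ is a translation by a vector in $SL\Z^d$. We claim that if $J_z$ occurs as an aligned piece, then so does $J_{z-v}$, for each direction $v$.

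Let $c$ be the tip of the socket $K(z-v,v)$ of $J_z$, and let $o$ be its vertex from (ii). Near $o$, the space left by $J_z$ is one orthant. Some unit cube of another piece $g(J_y)$ contains $o$, and near $o$ it lies in this orthant. So $o$ is a vertex of that cube. Its $d$ edges at $o$ are mutually orthogonal vectors in one orthant, so they have disjoint supports and run along the axes. Hence the cube is $c$, and $g$ preserves the grid of cells.

The piece $g(J_y)$ is connected and larger than the socket. By (i) it must contain the whole socket, and $c$ has just one neighbor in it. By (iii), $c$ is the image of the tip of some key $K(y,v')$. Walking back from the tip, (i) and (iii) show that $g$ maps successive cells of this key to successive cells of the socket, until one of the two paths ends. The paths make their first turns after $\ell(y,v')$ and $\ell(z-v,v)$ steps, so these numbers are equal. Therefore $v'=v$ and $y\equiv z-v\pmod{L\Z^d}$. Now $g$ agrees with translation by $S(z-v-y)$ on the centers of the key's cells. These centers affinely span $\R^d$, so $g$ is that translation. This proves the claim.

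It follows that every $J_z$ occurs as an aligned piece. These pieces fill space, so there are no others. The copies are therefore $St+P^*$, with $t$ ranging over some $T\subseteq L\Z^d$. Each $J_z$ is used exactly once, so $T\oplus P=\Z^d$. \qed

\section{Membership in Co-RE}\label{sec:core}

Connectivity is decidable. By compactness, $P$ fails to tile $\Z^d$ exactly when some finite box cannot be covered by disjoint translates of $P$, and we can search for such a box. This completes Theorem~\ref{thm:main}(a).

For (c), we also use compactness, as does \cite{DL}. The allowed motions are $x\mapsto Qx+t$, where $t$ is arbitrary and $Q$ ranges over one of four sets: the identity alone, $SO(d)$, $O(d)$, or the identity together with the hyperplane reflections. Each set is compact and is first-order definable over the ordered field $\R$. Tarski \cite{Tar} proved that the first-order theory of this field is decidable.

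Assume that the polycube contains the origin, and let the integer $\Delta$ bound its diameter. In any packing, at most $C_n=(2n+2\Delta)^d$ copies meet $[-n,n]^d$. Let $\Phi_n$ state that at most $C_n$ allowed copies with disjoint interiors cover $[-n,n]^d$. This is a first-order sentence, so we can search for an $n$ with $\Phi_n$ false. If the polycube tiles, then every $\Phi_n$ holds. It remains to prove the converse.

Take a packing for each $\Phi_n$, and list its motions in order of increasing $\|t\|_\infty$. For $n\geq m$, at least $(2m)^d/|P|$ of them have $\|t\|_\infty\leq m+\Delta$. So for each $j$, the $j$th motion exists for all large $n$ and stays in a compact set. Pass to a diagonal subsequence on which it converges for every $j$. The limiting copies are allowed and have disjoint interiors. A point of $[-m,m]^d$ is covered, for each $n\geq m$, by one of the first $C_{m+\Delta}$ copies. Some index recurs infinitely often, and the polycube is closed, so the point is covered in the limit. Boundaries have measure zero, so the limit is a tiling.

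\section{Scope of the Proof}

The argument above proves every assertion of \cite[Theorem 1.1]{DL}, and uses no lemma from the earlier constructions that it draws on. That paper also provides a Lean verification and, separately from its main theorem, a quasipolynomial bound on the size of the prototile. Our proof has not been formalized, and we do not claim that bound for our reduction.

\begin{thebibliography}{OAI26}
\setlength{\itemsep}{0pt}
\bibitem[AL74]{AL} S.~Aanderaa and H.~R.~Lewis. Linear sampling and the $\forall\exists\forall$ case of the decision problem. \emph{J. Symbolic Logic} 39:519--548, 1974.
\bibitem[Ber66]{Ber} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.
\bibitem[Bha20]{Bha} S.~Bhattacharya. Periodicity and decidability of tilings of $\Z^2$. \emph{Amer. J. Math.} 142:255--266, 2020.
\bibitem[DL26a]{DL} E.~D.~Demaine and S.~Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. arXiv:2610.12392, 2026.
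\bibitem[DL26b]{DL2} E.~D.~Demaine and S.~Langerman. Tiling the plane by a single disconnected polyomino is undecidable. arXiv:2612.35666, 2026.
\bibitem[Gol70]{Gol} S.~W.~Golomb. Tiling with sets of polyominoes. \emph{J. Combin. Theory} 9:60--71, 1970.
\bibitem[GT21]{GT21} R.~Greenfeld and T.~Tao. The structure of translational tilings in $\Z^d$. \emph{Discrete Analysis}, 2021.
\bibitem[GT24]{GT24} R.~Greenfeld and T.~Tao. A counterexample to the periodic tiling conjecture. \emph{Ann. of Math.} 200:301--363, 2024.
\bibitem[GT25]{GT25} R.~Greenfeld and T.~Tao. Undecidability of translational monotilings. \emph{J. Eur. Math. Soc.}, 2025. doi:10.4171/JEMS/1673.
\bibitem[Kim25]{Kim} Y.~Kim. Undecidability of translational tiling with 2 polycubes. arXiv:2508.11725, 2025.
\bibitem[MSS22]{MSS} T.~Meyerovitch, S.~Sanadhya, and Y.~Solomon. A note on reduction of tiling problems. arXiv preprint, 2022.
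\bibitem[OAI26]{OAI} OpenAI. A translational tile with no fully periodic tiling in dimension three. Preprint, September 2026. \url{https://github.com/openai/math}.
\bibitem[Tar51]{Tar} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. 2nd edition, University of California Press, 1951.
\bibitem[YS26]{YS} C.~Yang and J.~Shen. Undecidability of tiling the plane by translations of two tiles. arXiv:2612.28486, 2026.
\bibitem[YZ24]{YZ} C.~Yang and Z.~Zhang. Undecidability of translational tiling of the 3-dimensional space with a set of 6 polycubes. arXiv:2408.02196, 2024.
\end{thebibliography}

\end{document}
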